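\documentclass[12pt,a4paper]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MOm}{\mathcal{M}_{\Theta}}
\newcommand{\db}{\overline{\partial}}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theoremprinc}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemme}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\renewcommand{\refname}{Bibliography}

\title{The Futaki invariant for Fedosov's star products:\\ a proof by one telescoping sum.}
\author{Claude}
\date{Autonomous unpublished manuscript}

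\maketitle

\begin{abstract}
La Fuente-Gravy obstructed the existence of closed Fedosov star products on a K\"ahler manifold by pairing the Cahen-Gutt moment map with potentials of holomorphic vector fields. He proved that this pairing is a character depending only on the K\"ahler class. We give a short self-contained proof. The pairing is one coefficient of a polynomial, the integral of the trace of a power of a single matrix of forms. A telescoping sum and Stokes' theorem show that two cohomologous K\"ahler forms give the same polynomial. We do not use the moment map property, and we do not differentiate along a path of metrics or connections.
\end{abstract}

\noindent {\footnotesize {\bf Keywords:} Symplectic connections, Moment map, Futaki invariant, closed star products, K\"ahler manifolds.}

\tableofcontents

\section{Introduction}

Cahen and Gutt \cite{cagutt} attached to every symplectic connection $\nabla$ a function $\mu(\nabla)$, and showed that $\mu$ is a moment map for the Hamiltonian group. La Fuente-Gravy \cite{LLF} related this function to deformation quantization. In \cite{LLF2}, he then found an obstruction of Futaki type to its vanishing for the Levi-Civita connections of a K\"ahler class.

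The aim of this note is to simplify the proof of the main theorem of \cite{LLF2}. Throughout, $(M,\omega,J)$ is a closed connected K\"ahler manifold of complex dimension $n$. We write $X_K$ for the vector field with $\iota_{X_K}\omega=dK$. The reduced Lie algebra $\h$ consists of the real holomorphic vector fields $Z=X_F+JX_H$, where $F$ and $H$ are real functions with zero mean.

\begin{theoremintro}[La Fuente-Gravy \cite{LLF2}] \label{theor:main}
Let $\nabla$ be the Levi-Civita connection of $(M,\omega,J)$. The linear form
$$\F^{\omega}:\h\rightarrow\R : Z=X_F+JX_H\mapsto \int_M H\mu(\nabla)\frac{\omega^n}{n!}$$
is the same for all K\"ahler forms in the class $\Theta=[\omega]$, and it vanishes on $[\h,\h]$.
\end{theoremintro}

The link with quantization is as follows. Fedosov's construction \cite{fed} turns $\nabla$ into a star product $*_{\nabla}$, which is said to be closed \cite{CFS} when integration over $M$ is a trace for it.

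\begin{cor}[\cite{LLF2}] \label{cor:main}
If $\F^{\omega}\neq0$, no K\"ahler form in $\Theta$ has a Levi-Civita connection whose Fedosov star product is closed.
\end{cor}

Two routes to Theorem \ref{theor:main} are known. The first starts from the moment map property. The proof in \cite{LLF2} combines it with Moser's isotopy and with results of \cite{LLF} on the space of compatible complex structures. Futaki and Ono \cite{FO} use it to treat real potentials, with $\omega$ fixed and $J$ varying, and Diez, Futaki and Ratiu \cite{DFR} place it in a general Kempf-Ness theory. The second route identifies $\F^{\omega}$ with a combination of Futaki's generalised invariants \cite[Proposition 4.1]{LLF2}, and then appeals to Futaki's invariance theorem \cite{Fut}.

Our proof shortens the second route and quotes neither of these two results. We put the curvature, the K\"ahler form and the potential into one matrix $\A$. Two integrations by parts show that $\F^{\omega}$ is given by a coefficient of $\int_M\tr\,\A^{n+1}$, and the invariance of this integral comes from factorising a difference of $(n+1)$-th powers. The background needed is the local formulas for a K\"ahler metric, the $dd^c$-lemma and Stokes' theorem.

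The ingredients of $\A$ are classical. The operator $\db-\iota_V$ and the corrected curvature used below go back to Bott \cite{Bott} and Carrell-Lieberman \cite{CL}; see also Liu \cite{Liu}. They enter the theory of Futaki invariants in \cite{FM,Fut}. Tian \cite{Tian} expressed the classical Futaki invariant by $(n+1)$-th powers of scalar forms similar to $\A$. Our contribution is the shortcut, and the last section compares it with \cite{Fut} step by step.

\section{The moment map on a K\"ahler manifold} \label{sect:moment}

Set $\omega^{[k]}:=\omega^k/k!$ and $\omega^{[-1]}:=0$. Products of matrix-valued forms combine the wedge product and the matrix product. The integral of a form of mixed degree is the integral of its part of degree $2n$.

Let $R^{\nabla}$ be the curvature of $\nabla$ on $TM$, and $Ric(X,Y):=\tr[W\mapsto R^{\nabla}(W,X)Y]$. The Cahen-Gutt function is
\begin{equation}\label{eq:mu}
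\mu(\nabla):=(\nabla^2_{(e_p,e_q)}Ric)(e^p,e^q)+P-\mu_0,\qquad
P\,\omega^{[n]}:=\tfrac12\tr(R^{\nabla}\wedge R^{\nabla})\wedge\omega^{[n-2]},
\end{equation}
where $\omega(e_p,e^q)=\delta_p^q$ and the constant $\mu_0$ is the mean of $P$. For Corollary \ref{cor:main} only, we need the following result of \cite{LLF}: \emph{if $*_{\nabla}$ is closed, then $\mu(\nabla)=0$.}

We recall the usual formulas for the metric $g=\omega(\cdot,J\cdot)$. In holomorphic coordinates, $\omega=i\,g_{j\bar k}\,dz^j\wedge d\bar z^k$. The connection and curvature matrices of $\nabla$ on $T^{1,0}M$ are
$$\Gamma^l_j=\Gamma^l_{mj}\,dz^m,\qquad \Gamma^l_{mj}=g^{l\bar k}\partial_m g_{j\bar k}=\Gamma^l_{jm},\qquad R=\db\,\Gamma .$$
They satisfy
\begin{equation}\label{eq:kahler}
\tfrac12\tr(R^{\nabla}\wedge R^{\nabla})=\tr\,R^2,\qquad
R^l_j\wedge\omega^{[n-1]}=-i\,g^{l\bar k}Ric_{j\bar k}\;\omega^{[n]}.
\end{equation}
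The first equality holds because $TM\otimes\C$ is the sum of $T^{1,0}M$ and its dual. For the second, note that at the centre of normal coordinates $R^l_j=-\partial_m\partial_{\bar k}g_{j\bar l}\,dz^m\wedge d\bar z^k$ and $Ric_{j\bar l}=-\sum_m\partial_m\partial_{\bar m}g_{j\bar l}$.

\section{The invariant $\F^{\omega}$}

\subsection{Potentials and main Theorem}

Let $Z$ be a real holomorphic vector field, $V:=Z^{1,0}$ and $u:=F+iH$. The equation $Z=X_F+JX_H$ means $\iota_Z\omega=dF-dH\circ J$. Both sides are real, so this is equivalent to its $(0,1)$-part,
\begin{equation}\label{eq:pot}
\iota_V\omega=\db u,\qquad\text{that is,}\qquad V^l=-i\,g^{l\bar k}\partial_{\bar k}u .
\end{equation}
We call $u$ a \emph{potential} of $Z$ for $\omega$. It is unique up to a constant, and it is \emph{normalised} when $\int_M u\,\omega^{[n]}=0$. As $\mu(\nabla)$ is real, the normalised potential gives
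$$\F^{\omega}(Z)=\mathrm{Im}\int_M u\,\mu(\nabla)\,\omega^{[n]}.$$

Let $\MOm$ be the set of K\"ahler forms in $\Theta$. By the $dd^c$-lemma, each of them is $\omega+2i\partial\db\phi$ for a real function $\phi$. In this notation, the statement to be proved is the following.

\begin{theoremprinc}
For every $\omega'\in\MOm$ one has $\F^{\omega'}=\F^{\omega}$. Moreover, $\F^{\omega}([Y,Z])=0$ for all $Y,Z\in\h$.
\end{theoremprinc}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $\omega'\in\MOm$ gives a closed star product, its Cahen-Gutt function is zero. Hence $\F^{\omega}=\F^{\omega'}=0$.
\end{proof}

\subsection{The polynomial $\Phi$}

Fix $Z\in\h$ and a potential $u$, not necessarily normalised. We view $\nabla V$ as the endomorphism of $T^{1,0}M$ with entries $\nabla_jV^l$.

\begin{defi}
For $t\in\R$, put
$$\A:=R-\nabla V+t\,(\omega+u)\,\Id,\qquad \Phi_{\omega,u}(t):=\frac{1}{(n+1)!}\int_M\tr\,\A^{n+1}.$$
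\end{defi}

Thus $\A$ is an even form with values in $End(T^{1,0}M)$, and $\Phi_{\omega,u}$ is a polynomial in $t$.

\begin{lemme}\label{lemme:coeff}
The coefficient of $t^{n+1}$ in $\Phi_{\omega,u}$ is $n\int_M u\,\omega^{[n]}$. If $u$ is normalised, the coefficient of $t^{n-1}$ is $\frac12\int_M u\,\mu(\nabla)\,\omega^{[n]}$.
\end{lemme}

\begin{proof}
By the binomial formula, the coefficient of $t^{n+1-p}$ is
\begin{equation}\label{eq:coeff}
\frac{1}{p!\,(n+1-p)!}\int_M\tr\big((R-\nabla V)^p\big)\wedge(\omega+u)^{n+1-p}.
\end{equation}
The case $p=0$ is the first claim. For $p=2$ we get one half of
$$\int_M u\,\tr\,R^2\wedge\omega^{[n-2]}-2\int_M\tr(\nabla V\cdot R)\wedge\omega^{[n-1]}.$$
By (\ref{eq:kahler}), the first term is $\int_M uP\,\omega^{[n]}$. By (\ref{eq:pot}), $\nabla_jV^l=-i\,g^{l\bar k}u_{j\bar k}$. Using (\ref{eq:kahler}) again and integrating by parts twice, the second term, with its sign, is
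$$2\int_M u_{j\bar k}\,Ric^{j\bar k}\,\omega^{[n]}=\int_M \nabla_a\nabla_b u\;Ric^{ab}\,\omega^{[n]}=\int_M u\,\nabla_a\nabla_b Ric^{ab}\,\omega^{[n]},$$
where $a,b$ are real indices, raised with $g$. Now $\nabla_a\nabla_bRic^{ab}$ is the first term of (\ref{eq:mu}), because $e^p=Je_p$ for an orthonormal frame, $J$ is parallel and $Ric$ is $J$-invariant. The constant $\mu_0$ contributes nothing when $u$ is normalised.
\end{proof}

\begin{prop}\label{prop:inv}
Let $\omega'=\omega+2i\partial\db\phi\in\MOm$. Then $u':=u+2iV(\phi)$ is a potential of $Z$ for $\omega'$, and $\Phi_{\omega',u'}=\Phi_{\omega,u}$.
\end{prop}

\begin{proof}
Consider the odd derivation $D:=\db-\iota_V$. It acts on scalar forms and, entry by entry in holomorphic coordinates, on $End(T^{1,0}M)$-valued forms. Since $V$ is holomorphic, $\db\iota_V+\iota_V\db=0$, so $D^2=0$. Also $\int_M D\eta=0$ for every scalar form $\eta$, because the part of degree $2n$ of $D\eta$ is $\db\eta^{n,n-1}=d\eta^{n,n-1}$.

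Equation (\ref{eq:pot}) says that $D(\omega+u)=0$. Moreover,
\begin{equation}\label{eq:omega}
\omega'+u'=\omega+u+D(-2i\partial\phi).
\end{equation}
Hence $D(\omega'+u')=0$, that is, $u'$ is a potential for $\omega'$. Next, the formulas $R=\db\Gamma$ and $\nabla_jV^l=\partial_jV^l+\iota_V\Gamma^l_j$ give, in each chart,
\begin{equation}\label{eq:R}
R-\nabla V=D\Gamma-(\partial_jV^l).
\end{equation}
The last matrix has holomorphic entries, so $D$ kills it, and it does not depend on the metric. Marking with a prime the objects attached to $(\omega',u')$, we deduce from (\ref{eq:omega}) and (\ref{eq:R}) that
$$D\A=D\A'=0,\qquad \A'-\A=DB,\qquad\text{where } B:=\Gamma'-\Gamma-2it\,\partial\phi\;\Id .$$
The form $B$ is globally defined, since a difference of connections is a tensor. Therefore
\begin{equation}\label{eq:telescope}
(\A')^{n+1}-\A^{n+1}=\sum_{k=0}^n(\A')^k(\A'-\A)\A^{n-k}=D\sum_{k=0}^n(\A')^kB\,\A^{n-k}.
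\end{equation}
Take the trace and integrate.
\end{proof}

\subsection{Proof of Theorem \ref{theor:main}}

\begin{proof}[Proof of Theorem \ref{theor:main}]
Let $u$ be the normalised potential of $Z\in\h$ for $\omega$, and let $\omega'\in\MOm$. Proposition \ref{prop:inv} gives a potential $u'$ for $\omega'$ with $\Phi_{\omega',u'}=\Phi_{\omega,u}$; in particular $\h$ is the same for both forms. We compare coefficients using Lemma \ref{lemme:coeff}. Those of $t^{n+1}$ show that $u'$ is normalised. The imaginary parts of those of $t^{n-1}$ then show that $\F^{\omega'}(Z)=\F^{\omega}(Z)$.

The character property follows in the standard way, as in \cite{LLF2}. The flow $\varphi_s$ of $Y\in\h$ consists of biholomorphisms, and $\varphi_s^*\omega\in\MOm$. The normalised potential of $\varphi_s^*Z$ for $\varphi_s^*\omega$ is $\varphi_s^*u$. By the first part and a change of variables,
$$\F^{\omega}(\varphi_s^*Z)=\F^{\varphi_s^*\omega}(\varphi_s^*Z)=\F^{\omega}(Z).$$
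Since $\F^{\omega}$ is linear and $\h$ is finite-dimensional, differentiating at $s=0$ gives $\F^{\omega}([Y,Z])=0$.
\end{proof}

\section{Relation with generalised Futaki invariants}

Nothing in this section is needed for the proof. Futaki \cite{Fut} associates a character $F_q$ of $\h$ to every invariant polynomial $q$ on $\mathfrak{gl}(n,\C)$; see \cite[Section 3]{Fut2} for a summary. Up to constants and sign conventions, the coefficient (\ref{eq:coeff}) for normalised $u$ is $F_q$ with $q(A)=\tr\,A^p$. For instance, $p=1$ gives the classical invariant $-\frac i2\int_M u\,Scal\;\omega^{[n]}$. So the invariance of these coefficients is a case of Futaki's theorem, and we claim no new invariant. Equivariant interpretations of such integrals can be found in \cite{She,Cor,DH}.

The route through \cite{Fut} and \cite[Proposition 4.1]{LLF2} has four steps:
\begin{enumerate}
\item $F_q$ does not depend on the choice of a $(1,0)$-connection;
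\item $F_q$ does not depend on the K\"ahler form, which requires following the normalised potential as the form changes;
\item for the Levi-Civita connection, $F_{c_2}$ reduces to Bando's invariant;
\item after rewriting $\mu$ by the second Bianchi identity and computing $F_{c_1^2}$, one recognises $\F^{\omega}$ in $F_{c_2-\frac12c_1^2}$.
\end{enumerate}
Here, the first two steps become the single identity (\ref{eq:telescope}). The connection and the K\"ahler form change together, in one finite step, and the normalisation is the leading coefficient of the same polynomial. Because only a power of a matrix occurs, neither the polarisation of invariant polynomials nor a Chern-Weil homotopy is required. The third step disappears, since $\tr\,A^2$ is never split into Chern polynomials. The fourth is replaced by the integration by parts in Lemma \ref{lemme:coeff}, applied directly to the definition (\ref{eq:mu}) of $\mu$.

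\end{document}
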